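\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\V}{\mathcal V}
\newcommand{\Vone}{\mathcal V_1}
\newcommand{\Vext}{\mathcal V_{\mathsf{ext}}}
\newcommand{\SFS}{\mathbf{SFS}}
\newcommand{\FVA}{\mathbf{FVA}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\UU}{\mathcal U}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Stochastically finitely separated domains: a characterization of the
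probabilistic powerdomains that are FS-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define the category $\SFS$ of stochastically finitely separated domains and
prove that, for an arbitrary dcpo $D$, the subprobabilistic powerdomain $\V(D)$
is an FS-domain if and only if $D\in\SFS$, if and only if the function space
$[D\to\V(D)]$ is continuous. Hence $\SFS$ is the largest class of domains closed
under the Kleisli function spaces $[X\to\V(Y)]$. The best previous result, due to
Xi, Shen and Zhao, gives the FS property of $\V(D)$ when $D$ is a pointed
FS-domain. That hypothesis is not necessary, and it cannot be weakened to Lawson
compactness: for the completed ordinal sum of finite antichains of sizes
$w_n\geq2$, the powerdomain is FS exactly when $\sum_n1/w_n=\infty$. We also
determine when $\V(D)$ is finite-valuation approximable in the sense of Chen, Kou
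and Lyu, and show that this fails for some FS-domain $D$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Function spaces and finite separation}

Higher-order programs are interpreted in spaces of Scott-continuous maps. Such a
space need not be continuous even when its source and target are, and requiring
it to be continuous tends to force a finiteness property. Smyth proved the first
theorem of this kind, for countably based algebraic domains~\cite{Smyth}. Jung
proved that every Cartesian closed full subcategory of pointed domains consists
of L-domains or consists of FS-domains~\cite{Jung89,Jung90}. The second class is
defined by approximating the identity with maps that a finite set separates from
it. A pointed domain $E$ is FS if both $E$ and $[E\to E]$ are Lawson-compact
domains~\cite{Jung90}. Continuity of $[E\to E]$ alone is not enough, as the
L-domains show.

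\subsection{The Jung--Tix problem and related work}

Jones and Plotkin model probabilistic choice by the dcpo $\V(D)$ of continuous
subprobabilistic valuations~\cite{JP,Jones}. Jung and Tix asked whether some
Cartesian closed category of domains is closed under this
construction~\cite{JT}. They showed that it preserves Lawson compactness, and
they obtained the FS property for finite trees and finite reversed trees.

The problem was settled in 2026. Chen, Kou and Lyu proved that $\V(P)$ is FS for
every finite poset $P$. They then showed that the domains approximated by maps
factoring through these powerdomains form a Cartesian closed category
$\omega\FVA$ closed under $\V$ \cite[Theorem~5.22]{CKL}, with an uncountable
variant $\FVA$. Xi, Shen and Zhao subsequently proved that $\V(D)$ is FS for
every pointed FS-domain $D$ \cite[Theorem~1.1]{XSZ}.

Both theorems give sufficient conditions, and both assume that $D$ is FS. They do
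not say for which $D$ the conclusion holds. In view of~\cite{JT}, one might hope
that Lawson compactness suffices. The question has a semantic meaning as well. In
Moggi's interpretation of call-by-value languages~\cite{Moggi}, a function type
denotes a Kleisli function space $[X\to\V(Y)]$. A model therefore needs only
these spaces, and it may be larger than any Cartesian closed category of domains.

\subsection{Main results and outline of the proof}

We call a dcpo \emph{stochastically finitely separated} if its Dirac map
$x\mapsto\delta_x$ is a directed supremum of kernels that are finitely separated
from it. Our main result, Theorem~\ref{thm:main}, says that for every dcpo $D$
\[
 \V(D)\text{ is FS}
 \iff D\in\SFS
 \iff [D\to\V(D)]\text{ is continuous}.
\]
No hypothesis of continuity, pointedness, compactness or countability is made,
and there is no exceptional class corresponding to the L-domains. The same
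conditions characterize the FS property of the extended powerdomain. It follows
that $\SFS$ is the largest class of domains closed under Kleisli function spaces
(Theorem~\ref{thm:category}).

The proof has two halves. Section~\ref{sec:sufficient} turns finitely separated
kernels on $D$ into finitely separated maps on $\V(D)$. It follows the scheme
that Xi, Shen and Zhao use for maps $D\to D$: sort the points into finitely many
profiles, damp the profiles of small mass, and restore monotonicity by adding mass
at finitely many anchors \cite[Section~3]{XSZ}. We extend the scheme to kernels,
with different weights and a different proof of monotonicity.
Section~\ref{sec:necessary} derives finite separation from continuity of
$[D\to\V(D)]$ alone. The idea is to approximate one half of the Dirac map, which
leaves enough unused mass to build directed families above it.
Section~\ref{sec:main} combines the two halves.

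Section~\ref{sec:comparison} locates the new class. Its pointed members lie
strictly between the pointed FS-domains and the Lawson-compact pointed domains,
so the hope expressed above is false. We also characterize the dcpos with
$\V(D)\in\FVA$, and we use a theorem of Godefroy and Ozawa on Banach
spaces~\cite{GO} to find an FS-domain that is not among them.
Appendix~\ref{app:extended} treats extended valuations.

\section{Preliminaries}

\subsection{Domains and FS-domains}

Our references for domain theory are~\cite{AJ,GHK}. Dcpos and directed sets are
nonempty, and a \emph{domain} is a continuous dcpo. The words open, closed and
retract refer to the Scott topology and to Scott-continuous maps. We write $\Up
a=\{x:a\ll x\}$. In a domain these sets form a base of open sets. We use the
following criterion \cite[Exercise~II-1.35]{GHK}:
\begin{equation}\label{eq:criterion}
 D\text{ is a domain if, for every open $U$ and $x\in U$, some $a\in U$ has }
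 x\in\operatorname{int}(\up a).
\end{equation}

A Scott-continuous $f:E\to E$ is \emph{finitely separated} if there is a finite
$M\subseteq E$ such that every $x$ satisfies $f(x)\leq m\leq x$ for some $m\in
M$. In that case $f(x)\ll x$ for all $x$. An \emph{FS approximate identity} is a
directed family of such maps with supremum $\id_E$, and an \emph{FS-domain} is a
dcpo that has one. FS-domains are domains. Both classes are closed under
retracts, and $[E\to E']$ is FS whenever $E$ and $E'$ are pointed FS-domains
\cite[Section~II-2]{GHK}.

A set $\mathcal G$ of self-maps of a domain \emph{passes all finite tests} if,
for every finite list $a_j\ll b_j$, some $g\in\mathcal G$ satisfies $a_j\leq
g(b_j)$ for all $j$. The next lemma is \cite[Lemma~2.3]{XSZ}, a form of
\cite[Lemma~4.4]{CKL}.

\begin{lemma}\label{lem:square}
If a set $\mathcal G$ of finitely separated maps on a domain passes all finite
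tests, then $\{g^2:g\in\mathcal G\}$ is an FS approximate identity.
\end{lemma}

\begin{proof}
For $a\ll b$, interpolate $a\ll z\ll b$. If $a\leq g(z)$ and $z\leq g(b)$, then
$a\leq g^2(b)$. So the squares pass all finite tests. They are finitely separated
because $g^2\leq g$. Given $g_1,g_2\in\mathcal G$ with separators $M_1,M_2$,
choose $g$ with $g_l(m)\leq g^2(m)$ for $l=1,2$ and all $m\in M_l$. If
$g_l(x)\leq m\leq x$, then $g_l^2(x)\leq g_l(m)\leq g^2(x)$. Thus the squares are
directed, and the tests show that their supremum is the identity.
\end{proof}

\subsection{Valuations and kernels}

Let $\Vext(D)$ be the dcpo of continuous valuations on $D$ with values in
$[0,\infty]$, ordered pointwise on open sets. Let $\V(D)$ and $\Vone(D)$ consist
of those of total mass at most $1$ and exactly $1$, respectively. Directed
suprema are computed pointwise, and $0\cdot\infty=0$. The \emph{support}
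$\supp\nu$ is the complement of the largest $\nu$-null open set. An open set of
positive mass meets $\supp\nu$, and $\nu\leq\delta_y$ implies
$\supp\nu\subseteq\down y$.

A \emph{kernel} is a Scott-continuous map $k:D\to\V(E)$. The Dirac kernel is
$\eta(x)=\delta_x$, and the Kleisli extension of $k$ is given by
$(k^\dagger\nu)(U)=\int k(x)(U)\,d\nu(x)$. We need the following known facts.

\begin{enumerate}[label=(V\arabic*)]
\item The integral of a nonnegative Scott-continuous function is linear and
Scott-continuous in each argument. Hence $k^\dagger\nu$ is linear in $\nu$ and
Scott-continuous in $k$ and $\nu$, also for $\nu\in\Vext(D)$. Moreover
$\eta^\dagger=\id$, $k^\dagger\eta=k$, $(l^\dagger k)^\dagger=l^\dagger
k^\dagger$, and the pushforward is $\V(f)=(\eta f)^\dagger$ \cite{Jones,GJT}.
\item If $D$ is a domain, then $\V(D)$ and $\Vext(D)$ are domains, and the simple
valuations form a basis \cite{Jones}, \cite[Section~IV-9]{GHK}.
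\item A finite continuous valuation on a domain extends uniquely to a Borel
measure~\cite{AES}. We identify the two. The restriction of this measure to a
Borel set is again a continuous valuation.
\item For domains $D,E$, the product valuation defines a Scott-continuous map
$\otimes:\V(D)\times\V(E)\to\V(D\times E)$ with
$\delta_x\otimes\delta_y=\delta_{(x,y)}$ \cite{Jones}.
\end{enumerate}

\section{Powerdomains of stochastically finitely separated domains}
\label{sec:sufficient}

\subsection{Finitely separated kernels}

\begin{definition}
A kernel $\kappa:D\to\V(D)$ is \emph{finitely separated} if there is a finite
$M\subseteq\V(D)$ such that, for every $x\in D$, some $m\in M$ satisfies
$\kappa(x)\leq m\leq\delta_x$. The dcpo $D$ is \emph{stochastically finitely
separated} if $\eta$ is the supremum of a directed family of such kernels. The
full subcategory of these dcpos is denoted by $\SFS$.
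\end{definition}

Every FS-domain belongs to $\SFS$, since we may compose an FS approximate
identity with $\eta$.

Fix a kernel $\kappa$ with finite separator $M$. Put
\[
 k=\kappa^\dagger\kappa,\qquad
 t(x)=\{m\in M:\kappa(x)\nleq m\},\qquad P=t[D],\qquad n=|P|,
\]
and order $P$ by inclusion. For each $m$ the set $\{x:m\in t(x)\}$ is open. Hence
$t:D\to P$ is Scott-continuous and the sets $O_p=t^{-1}(\up p)$ are open. For
each $p\in P$ choose $x_p$ with $t(x_p)=p$, and set $\alpha_p=\kappa(x_p)$. The
following is the kernel form of \cite[Lemma~3.1]{XSZ}.

\begin{lemma}\label{lem:anchor}
We have $k(x)\leq\alpha_{t(x)}$ for all $x$, and $\alpha_p\leq\delta_y$ for all
$y\in O_p$.
\end{lemma}

\begin{proof}
Let $p=t(x)$, and choose $m\in M$ with $\kappa(x_p)\leq m\leq\delta_{x_p}$. Then
$m\notin p$, so $\kappa(x)\leq m\leq\delta_{x_p}$. Applying $\kappa^\dagger$
gives $k(x)\leq\alpha_p$.

Let $y\in O_p$, and choose $m\in M$ with $\kappa(y)\leq m\leq\delta_y$. Then
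$m\notin t(y)\supseteq t(x_p)$, so $\alpha_p\leq m\leq\delta_y$.
\end{proof}

\begin{lemma}\label{lem:continuous}
If $D\in\SFS$, or if $\V(D)$ is a domain, then $D$ is a domain.
\end{lemma}

\begin{proof}
Let $U$ be open and $x\in U$. It suffices to find $\mu\in\V(D)$ with $\mu(U)>0$
and an open $W\ni x$ such that $\mu\leq\delta_y$ for all $y\in W$. Indeed, any
$a\in U\cap\supp\mu$ then has $W\subseteq\up a$, and~\eqref{eq:criterion}
applies.

If $\V(D)$ is a domain, take $\mu\ll\delta_x$ with $\mu(U)>0$, and
$W=\eta^{-1}(\Up\mu)$. If $D\in\SFS$, take a finitely separated $\kappa$ with
$\kappa(x)(U)>0$, and use $x$ as the representative $x_p$ of $p=t(x)$. Then
$\mu=\alpha_p$ and $W=O_p$ work by Lemma~\ref{lem:anchor}.
\end{proof}

\subsection{Construction of the approximating maps}

For the rest of this section let $D\in\SFS$, so that (V2) and (V3) apply. For a
finite valuation $\nu$, let $\nu_p$ be its restriction to $t^{-1}(p)$, and put
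$u_p(\nu)=\nu(O_p)$. Thus $\nu=\sum_p\nu_p$. If $U$ is open and $\alpha_p(U)>0$,
then $O_p\subseteq U$ by Lemma~\ref{lem:anchor}. Together with the first part of
that lemma, this gives
\begin{equation}\label{eq:bounds}
 k^\dagger\nu_p\leq\nu_p(D)\,\alpha_p\leq\nu_p,
 \qquad u_p(\nu)\,\alpha_p\leq\nu .
\end{equation}
The last inequality holds for infinite valuations too.

Fix $0<\beta<1$ and define
\[
 \tau_p=\beta^{|\down p|},\qquad
 \varphi_p(u)=\min\{1,\max\{0,2u/\tau_p-1\}\},\qquad
 c_\beta=\frac1{1+2n^2\beta}.
\]
Then $\beta^n\leq\tau_p\leq\beta$, and $\tau_q\leq\beta\tau_p$ whenever $p<q$.
The function $\varphi_p$ is continuous and nondecreasing. It equals $0$ for
$u\leq\tau_p/2$ and $1$ for $u\geq\tau_p$. For $\nu\in\V(D)$ put
\begin{equation}\label{eq:F}
 g_p(\nu)=\sum_{q>p}\min\{u_q(\nu),\tau_q\},\qquad
 F_\beta(\nu)=c_\beta\sum_{p\in P}\varphi_p(u_p(\nu))
       \bigl(k^\dagger\nu_p+g_p(\nu)\alpha_p\bigr).
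\end{equation}

\begin{proposition}\label{prop:separated}
There is a finite $\Gamma\subseteq\V(D)$ such that every $\nu\in\V(D)$ satisfies
$F_\beta(\nu)\leq\sigma\leq\nu$ for some $\sigma\in\Gamma$. In particular
$F_\beta(\nu)\in\V(D)$.
\end{proposition}

\begin{proof}
If $u_p(\nu)\leq\tau_p/2$, let $r_p=0$. Otherwise let $r_p$ be the least integer
multiple of $\beta^{n+1}$ that is at least $\nu_p(D)+g_p(\nu)$. Put
$\sigma=c_\beta\sum_pr_p\alpha_p$. By~\eqref{eq:bounds},
$F_\beta(\nu)\leq\sigma$.

We have $g_p(\nu)\leq(n-1)\beta\tau_p$ and $\beta^{n+1}\leq\beta\tau_p$. Since
$r_p\neq0$ implies $\tau_p<2u_p(\nu)$, in both cases
\[
 r_p\leq\nu_p(D)+2n\beta\,u_p(\nu).
\]
By~\eqref{eq:bounds} again, $\sigma\leq c_\beta(\nu+2n^2\beta\nu)=\nu$. The
$r_p$ are multiples of $\beta^{n+1}$ in $[0,1+2n]$, so only finitely many
$\sigma$ occur.
\end{proof}

\subsection{Order preservation and the FS property}

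\begin{proposition}\label{prop:scott}
The map $F_\beta:\V(D)\to\V(D)$ is Scott-continuous.
\end{proposition}

\begin{proof}
Let $\nu\leq\nu'$. The segment $s\mapsto(1-s)\nu+s\nu'$ is increasing, and each
$u_q$ is affine on it. Cut it into finitely many pieces on which no
$u_q-\tau_q$ changes sign. It suffices to treat one piece. So, with
\[
 S=\{q\in P:u_q(\nu)<\tau_q\},
\]
we may assume that $u_q(\nu')\leq\tau_q$ for all $q\in S$.

Put $a_p=\varphi_p(u_p(\nu))$. Then $a_q=1$ for $q\notin S$. Fix an open $U$ and
define
\[
 H(x)=a_{t(x)}\,k(x)(U)+
      \sum_{\substack{p<q\leq t(x)\\ q\in S}}a_p\,\alpha_p(U),
 \qquad
 C=\sum_{\substack{p<q\\ q\notin S}}a_p\tau_q\,\alpha_p(U),
\]
where both sums are over pairs $(p,q)$. For $\rho\in\{\nu,\nu'\}$, the minimum
in~\eqref{eq:F} equals $\rho(O_q)$ when $q\in S$ and $\tau_q$ otherwise. Hence
\begin{equation}\label{eq:H}
 \sum_pa_p\bigl(k^\dagger\rho_p+g_p(\rho)\alpha_p\bigr)(U)=\int H\,d\rho+C.
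\end{equation}

We claim that $H$ is monotone. Let $x\leq y$, $p=t(x)$ and $q=t(y)$. Every term
of the sum in $H(x)$ also occurs in $H(y)$. If $p=q$ or $q\notin S$, then
$a_p\leq a_q$, so the first summand does not decrease either. If $p<q$ and $q\in
S$, then $H(y)$ contains the additional term $a_p\alpha_p(U)$, which is at least
$a_pk(x)(U)$ by Lemma~\ref{lem:anchor}. This proves the claim.

Along a directed set, $t$ eventually equals its value at the supremum. So $H$ is
Scott-continuous, and $\int H\,d\nu\leq\int H\,d\nu'$. Since
$a_p\leq\varphi_p(u_p(\nu'))$, equation~\eqref{eq:H} gives $F_\beta(\nu)(U)\leq
F_\beta(\nu')(U)$. Thus $F_\beta$ is monotone.

Finally, let $(\nu^i)$ be directed with supremum $\nu$. Then $u_p(\nu^i)\to
u_p(\nu)$. With $h(x)=k(x)(U)$ and $O_p'=\bigcup_{q>p}O_q$,
\[
 (k^\dagger\nu^i_p)(U)=\int\chi_{O_p}h\,d\nu^i-\int\chi_{O'_p}h\,d\nu^i .
\]
Both integrands are bounded and Scott-continuous, so this converges to
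$(k^\dagger\nu_p)(U)$. Therefore $F_\beta(\nu^i)(U)\to F_\beta(\nu)(U)$, and by
monotonicity the limit is the supremum.
\end{proof}

\begin{theorem}\label{thm:sufficient}
If $D\in\SFS$, then $\V(D)$ is an FS-domain.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:continuous} and (V2), $\V(D)$ is a domain. Let $(\kappa_i)$ be
a directed family of finitely separated kernels with supremum $\eta$, and put
$k_i=\kappa_i^\dagger\kappa_i$. By (V1), the maps
$c\,k_i^\dagger=c\,\kappa_i^\dagger\kappa_i^\dagger$ with $0<c<1$ form a directed
family with supremum the identity. Given finitely many $\mu^j\ll\nu^j$, choose
$i$ and $c$ with $\mu^j\leq c\,k_i^\dagger\nu^j$ for all $j$.

Apply the construction to $\kappa=\kappa_i$. Take $\beta$ so small that
$c_\beta\geq c$ and that $\beta$ is at most every nonzero $u_p(\nu^j)$. Then
$\varphi_p(u_p(\nu^j))=1$ whenever $\nu^j_p\neq0$, and so
\[
 F_\beta(\nu^j)\geq c_\beta\,k_i^\dagger\nu^j\geq\mu^j .
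\]
By Propositions~\ref{prop:separated} and~\ref{prop:scott}, the finitely separated
maps on $\V(D)$ therefore pass all finite tests. Lemma~\ref{lem:square} completes
the proof.
\end{proof}

\section{Continuous spaces of kernels}\label{sec:necessary}

In this section $D$ is a dcpo for which $[D\to\V(D)]$ is continuous. Constant
maps and evaluation at a point make $\V(D)$ a retract of this space. Hence
$\V(D)$ is a domain, and so is $D$ by Lemma~\ref{lem:continuous}.

\subsection{A covering property}

The first lemma adapts the argument behind Jung's dichotomy between L-domains and
coherent domains \cite{Jung89}, \cite[Section~4.3]{AJ}. For kernels, both
branches lead to the same conclusion.

\begin{lemma}\label{lem:cover}
Let $U_1,U_2$ be open, and let $b_1\in U_1$ and $b_2\in U_2$. Every family of
open sets with union $U_1\cap U_2$ has a finite subfamily that covers $\up
b_1\cap\up b_2$.
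\end{lemma}

\begin{proof}
Suppose first that any two elements with a common upper bound are comparable.
Then $\up b_1\cap\up b_2$ is empty or equals $\up b$ for some $b\in U_1\cap U_2$,
and the assertion is clear.

Otherwise there are incomparable $z_1,z_2$ with an upper bound $z$. Put
$A_1=D\setminus\down z_2$ and $A_2=D\setminus\down z_1$, and consider the kernel
\[
 f(y)=\tfrac12\chi_{U_1}(y)\,\delta_{z_1}+\tfrac12\chi_{U_2}(y)\,\delta_{z_2}.
\]
We have $f(b_j)(A_j)=\frac12$ for $j=1,2$, and $f(y)(A_1\cap A_2)=0$ for all $y$.
By continuity of the function space, there is $g\ll f$ with
$g(b_j)(A_j)>\frac14$ for $j=1,2$. Monotonicity and modularity give
\begin{equation}\label{eq:half}
 g(y)(D)\geq g(y)(A_1)+g(y)(A_2)>\tfrac12
 \qquad(y\in\up b_1\cap\up b_2).
\end{equation}
Let $W$ range over the finite unions of members of the given family. The kernels
$h_W=\frac12(1+\chi_W)\delta_z$ are directed, and their supremum
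$\frac12(1+\chi_{U_1\cap U_2})\delta_z$ lies above $f$. Hence $g\leq h_W$ for
some $W$. Outside $W$ the mass of $h_W$ is $\frac12$, so~\eqref{eq:half} forces
$\up b_1\cap\up b_2\subseteq W$.
\end{proof}

For an ultrafilter $\UU$ on the set $D$, put
\[
 I(\UU)=\{a\in D:\text{ there is $b$ with $a\ll b$ and }\up b\in\UU\}.
\]

\begin{lemma}\label{lem:ideal}
The set $I(\UU)$ is empty or directed. If $D$ is pointed, then $D$ is Lawson
compact.
\end{lemma}

\begin{proof}
Let $a_j\ll b_j$ and $\up b_j\in\UU$ for $j=1,2$, and put $U=\Up a_1\cap\Up a_2$.
The sets $\Up b$ with $b\in U$ have union $U$. By Lemma~\ref{lem:cover}, finitely
many of them cover $\up b_1\cap\up b_2\in\UU$. So $\up b\in\UU$ for some $b\in
U$. Any $a\in U$ with $a\ll b$ is an upper bound of $a_1,a_2$ in $I(\UU)$.

If $D$ is pointed, then $\bot\in I(\UU)$, and $x=\sup I(\UU)$ exists. Every open
neighbourhood of $x$ meets $I(\UU)$ and hence belongs to $\UU$. If $\up
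y\in\UU$, then every $a\ll y$ lies in $I(\UU)$, so $y\leq x$. Thus $\UU$
converges to $x$ in the Lawson topology.
\end{proof}

\subsection{Finite separation from continuity}

\begin{theorem}\label{thm:necessary}
If $[D\to\V(D)]$ is continuous, then $D\in\SFS$. More precisely, for every
$g\ll\frac12\eta$, the kernel $2g$ has a finite separator contained in
$\{0\}\cup\{\delta_a:a\in D\}$.
\end{theorem}

\begin{proof}
The kernels $2g$ with $g\ll\frac12\eta$ form a directed family with supremum
$\eta$, so it suffices to prove the second assertion. For
$m\in\{0\}\cup\eta[D]$ put
\[
 S_m=\{y\in D:2g(y)\leq m\leq\delta_y\}.
\]
Suppose that no finite family of these sets covers $D$. Then some ultrafilter
$\UU$ contains none of them.

By Lemma~\ref{lem:ideal}, the set $J=\{0\}\cup\{\delta_a:a\in I(\UU)\}$ is
directed. Let $\mathcal C$ be the family of closed sets that belong to $\UU$. It
contains $D$ and is closed under finite intersections. For $m\in J$ and
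$C\in\mathcal C$ define
\[
 h_{m,C}(y)=\tfrac12m+\tfrac12\chi_{D\setminus C}(y)\,\delta_y .
\]
Each $h_{m,C}(y)$ has mass at most $1$, and its value on an open $U$ is
$\frac12m(U)+\frac12\chi_{U\setminus C}(y)$. So the $h_{m,C}$ are kernels, and
they form a directed family.

We claim that their supremum lies above $\frac12\eta$. Let $U$ be open and $y\in
U$. If $y\notin C$ for some $C\in\mathcal C$, then $h_{0,C}(y)(U)=\frac12$.
Otherwise every open neighbourhood of $y$ belongs to $\UU$. Choose $a\ll b\ll y$
with $a\in U$. Then $\Up b\in\UU$, so $a\in I(\UU)$ and
$h_{\delta_a,D}(y)(U)=\frac12$. This proves the claim.

Since $g\ll\frac12\eta$, we obtain $g\leq h_{m,C}$ for some $m$ and $C$. Thus
$2g(y)\leq m$ for all $y\in C$. The set $\{y:m\leq\delta_y\}$ is either $D$ or
$\up a$ with $a\in I(\UU)$, so it belongs to $\UU$. Its intersection with $C$ is
contained in $S_m$. Hence $S_m\in\UU$, a contradiction.
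\end{proof}

\section{$\SFS$ as the largest category with Kleisli function spaces}
\label{sec:main}

The two preceding sections now yield the characterization.

\begin{theorem}\label{thm:main}
For every dcpo $D$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D\in\SFS$;
\item $\V(D)$ is an FS-domain;
\item $[\V(D)\to\V(D)]$ is continuous;
\item $[D\to\V(D)]$ is continuous;
\item $\Vext(D)$ is an FS-domain.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Theorem~\ref{thm:sufficient}. Since
$\V(D)$ is pointed, (ii) implies (iii). For all dcpos $X,Y$, the maps $k\mapsto
k^\dagger$ and $f\mapsto f\eta$ show that
\begin{equation}\label{eq:retract}
 [X\to\V(Y)]\text{ is a retract of }[\V(X)\to\V(Y)].
\end{equation}
This gives (iii)$\Rightarrow$(iv), and (iv)$\Rightarrow$(i) is
Theorem~\ref{thm:necessary}.

Theorem~\ref{thm:extended} in the appendix proves (i)$\Rightarrow$(v).
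Conversely, let $(f_i)$ be an FS approximate identity on $\Vext(D)$. Every
valuation below some $\delta_x$ lies in $\V(D)$. So the maps $f_i\eta$ are
finitely separated kernels with supremum $\eta$.
\end{proof}

\begin{theorem}\label{thm:category}
The category $\SFS$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It contains all FS-domains. Its objects are domains, and its pointed
objects are Lawson compact.
\item If $\id_D$ is a directed supremum of maps that factor through objects of
$\SFS$, then $D\in\SFS$. In particular $\SFS$ is closed under retracts and
bilimits.
\item It is closed under finite products and arbitrary disjoint unions.
\item If $X,Y\in\SFS$, then $\V(Y)$, $\Vext(Y)$ and $[X\to\V(Y)]$ are pointed
FS-domains, and hence belong to $\SFS$.
\item It contains every class of domains that is closed under
$(X,Y)\mapsto[X\to\V(Y)]$.
\end{enumerate}
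\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:continuous}, Theorem~\ref{thm:main} and
Lemma~\ref{lem:ideal}. Part (iv) follows from Theorem~\ref{thm:main}
and~\eqref{eq:retract}, and part (v) from Theorem~\ref{thm:necessary}.

For (ii) we argue as in \cite[Section~4]{CKL}. Let $\id_D=\sup_ie_ip_i$, with
Scott-continuous $p_i:D\to C_i$ and $e_i:C_i\to D$, and $C_i\in\SFS$. Given an
open $U$ and $x\in U$, choose $i$ and $z\ll p_i(x)$ with $e_i(z)\in U$. Then
$x\in p_i^{-1}(\Up z)\subseteq\up e_i(z)$, so $D$ is a domain
by~\eqref{eq:criterion}. If $f$ is a map on $\V(C_i)$ with separator $M$, then
$\V(e_i)f\V(p_i)$ has separator $\V(e_i)[M]$. These maps pass all finite tests,
because $\sup_i\V(e_ip_i)=\id$ and each $\V(C_i)$ is FS. By
Lemma~\ref{lem:square}, $\V(D)$ is FS, so $D\in\SFS$.

For a binary product in (iii), use the kernels
$(x,y)\mapsto\kappa(x)\otimes\kappa'(y)$. By (V4) they are separated by the
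products $m\otimes m'$, and they have supremum $\eta$. For a disjoint union, use
finitely separated kernels on finitely many components and the zero kernel on the
rest.
\end{proof}

The normalized case is also decided. For finite posets the next statement is
\cite[Corollary~3.17]{CKL}, whose argument with minimal valuations we reuse.

\begin{corollary}
$\Vone(D)$ is an FS-domain if and only if $D$ is pointed and $D\in\SFS$.
\end{corollary}

\begin{proof}
If $D$ is pointed, then $\nu\mapsto\nu+(1-\nu(D))\delta_\bot$ retracts $\V(D)$
onto $\Vone(D)$. This proves sufficiency.

Conversely, composing an FS approximate identity on $\Vone(D)$ with $\eta$ shows
that $D\in\SFS$. Let $M\subseteq\Vone(D)$ be a finite separator of one of its
maps, and pick a point of $\supp m$ for each $m\in M$. Every $x$ lies above one
of these finitely many points, and hence above a minimal element of $D$.

Suppose that $a\neq b$ are minimal. Then $\{a\}$ and $\{b\}$ are closed. A
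probabilistic valuation below $\nu_s=s\delta_a+(1-s)\delta_b$ therefore gives
them mass at least $s$ and $1-s$, so it equals $\nu_s$. Thus $M$ contains every
$\nu_s$, $0\leq s\leq1$, which is impossible. So $D$ has a least element.
\end{proof}

\section{Comparison with FS-domains, Lawson-compact domains and $\FVA$}
\label{sec:comparison}

\subsection{Ordinal sums of antichains}

Let $w=(w_n)_{n\geq1}$ be a sequence of integers $w_n\geq2$. Take disjoint
antichains $A_n$ with $|A_n|=w_n$, and let $A_0=\{\bot\}$. Let
\[
 T_w=A_0\cup A_1\cup A_2\cup\dots\cup\{\top\},
\]
where every element of $A_n$ is below every element of $A_{n+1}$, and $\top$ is
greatest. This is a countable algebraic domain in which every element except
$\top$ is compact. It is Lawson compact, since every Lawson neighbourhood of
$\top$ is cofinite. The case $w_n=2$ is the classical non-bifinite domain called
Plotkin's tie in~\cite{SHXZ}.

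No $T_w$ is an FS-domain. Indeed, some member $f$ of an FS approximate identity
would fix $A_1$ pointwise. The elements of $A_{n+1}$ are minimal upper bounds of
$A_n$, so by induction $f$ would fix every $A_n$. But a separator contains all
fixed points.

\begin{theorem}\label{thm:ladder}
$\V(T_w)$ is an FS-domain if and only if $\sum_n1/w_n=\infty$.
\end{theorem}

\begin{proof}
Put $\pi_n=\prod_{1\leq j<n}(1-1/w_j)^{-1}$. This increasing sequence is bounded
exactly when the series converges. We use Theorem~\ref{thm:main} in both
directions.

Suppose that $\pi_n\leq C$ for all $n$. For a kernel $\kappa\leq\eta$ put
\[
 e_n=\max_{x\in A_n}\bigl(1-\kappa(x)(\up x)\bigr).
\]
Let $y\in A_{n+1}$ and $s=\kappa(y)(\up y)$. The measure $\kappa(y)$ is
concentrated on $\down y$, and $\up x\cap\down y=\{x,y\}$ for $x\in A_n$. Hence
\[
 1-e_n\leq\kappa(x)(\up x)\leq\kappa(y)(\up x)=s+\kappa(y)(\{x\})
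 \qquad(x\in A_n).
\]
Averaging over $x$ gives $1-e_n\leq s+(1-s)/w_n$, that is, $(1-s)(1-1/w_n)\leq
e_n$. By induction, $e_n\leq\pi_ne_1\leq Ce_1$.

A directed family with supremum $\eta$ contains a kernel $\kappa$ with $e_1<1/C$.
For this kernel $\kappa(x)(\up x)>0$ for all $n\geq1$ and $x\in A_n$. So
$\kappa(x)\leq m\leq\delta_x$ implies $\supp m=\down x$. Distinct points thus
need distinct $m$, and $\kappa$ is not finitely separated. Hence
$T_w\notin\SFS$.

Now suppose that $\pi_n\to\infty$. For $0<\varepsilon<1$ put
$e_n=\min\{1,\varepsilon\pi_n\}$, and let $R$ be the least index with $e_R=1$.
Let $\lambda_n$ be the uniform distribution on $A_n$. Define
\[
 \kappa_\varepsilon(x)=
 \begin{cases}
  \delta_\bot,&x=\bot,\\
  (1-e_n)\delta_x+e_n\lambda_{n-1},&x\in A_n,\ 1\leq n\leq R,\\
  \lambda_{R-1},&\text{otherwise}.
 \end{cases}
\]
All values are probabilistic, hence above $\delta_\bot$, and the map is constant
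from level $R$ upwards. To prove monotonicity it remains to compare $x\in A_n$
with $y\in A_{n+1}$ for $1\leq n<R$. Let $U$ be open. If $U$ meets $A_{n-1}$,
then $\kappa_\varepsilon(y)(U)=1$. Otherwise
$\kappa_\varepsilon(x)(U)=(1-e_n)\chi_U(x)$, and $x\in U$ implies
\[
 \kappa_\varepsilon(y)(U)\geq1-e_{n+1}(1-1/w_n)\geq1-e_n .
\]
So $\kappa_\varepsilon$ is monotone. Being constant from level $R$ upwards, it is
Scott-continuous. It lies below $\eta$ and has finite image, so its image is a
separator.

Let $\varepsilon'<\varepsilon$. On the levels up to $R$ we have
$\kappa_\varepsilon\leq\kappa_{\varepsilon'}$, because $\lambda_{n-1}\leq\delta_x$
for $x\in A_n$. The inequality extends to higher levels, where
$\kappa_\varepsilon$ is constant and $\kappa_{\varepsilon'}$ is monotone. Finally,
$\sup_\varepsilon\kappa_\varepsilon$ agrees with $\eta$ on compact elements, and
hence everywhere. Thus $T_w\in\SFS$.
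\end{proof}

\begin{corollary}
Plotkin's tie is not an FS-domain, but its subprobabilistic, probabilistic and
extended powerdomains are. For $w_n=(n+1)^2$, the domain $T_w$ is pointed,
countable, algebraic and Lawson compact, but none of these three powerdomains is
FS, and $[T_w\to\V(T_w)]$ is not continuous.
\end{corollary}

\subsection{Finite-valuation approximable powerdomains}

A dcpo belongs to $\FVA$ if its identity is a directed supremum of maps that
factor through powerdomains $\V(P)$ of finite posets. It belongs to $\omega\FVA$
if an increasing sequence of such maps suffices~\cite{CKL}.

Call a kernel on $D$ \emph{finitely supported} if all its values are linear
combinations of the $\delta_z$, with $z$ in one finite set $L\subseteq D$. Let
$\iota:L\to D$ be the inclusion. Every upper set $U$ of $L$ is the trace of the
open set $D\setminus\down(L\setminus U)$. Hence a Scott-continuous map with such
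values has the form $\V(\iota)p$, with $p$ a Scott-continuous map into $\V(L)$.

We use \cite[Proposition~5.11]{CKL}: for each finite poset $P$, the Dirac kernel
of $\V(P)$ is the supremum of an increasing sequence of kernels $\V(y)\theta$,
where $Q$ is a finite poset, $\theta:\V(P)\to\Vone(Q)$ is Scott-continuous, and
$y:Q\to\V(P)$ is monotone.

\begin{theorem}\label{thm:FVA}
For a dcpo $D$, we have $\V(D)\in\FVA$ if and only if $\eta$ is a directed
supremum of finitely supported kernels on $D$.
\end{theorem}

\begin{proof}
Sufficiency is the argument of \cite[Theorem~5.14]{CKL}. If
$\kappa_i=\V(\iota_i)p_i$ increases to $\eta$, then
$\kappa_i^\dagger=\V(\iota_i)p_i^\dagger$ increases to the identity.

Conversely, let $\V(D)\in\FVA$. Then $\V(D)$ is a domain by
Theorem~\ref{thm:category}, and so is $D$ by Lemma~\ref{lem:continuous}. Consider
finitely many $\mu^j\ll\nu^j$. Choose $p:\V(D)\to\V(P)$ and $e:\V(P)\to\V(D)$
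with $ep\leq\id$ and $\mu^j\ll ep(\nu^j)$ for all $j$. The maps
$e^\dagger\V(y)\theta p=(ey)^\dagger\theta p$ increase to $e^\dagger\eta p=ep$.
Fix one of them with $\mu^j\ll(ey)^\dagger\theta p(\nu^j)$ for all $j$.

Consider the monotone maps $s:Q\to\V(D)$ for which each $s(q)$ is simple and way
below $ey(q)$. They form a directed family with supremum $ey$. Indeed, by (V2)
and induction along a linear extension of $Q$, we can choose $s(q)$ above all
$s(q')$ with $q'<q$, and above any finite set of valuations way below $ey(q)$.
So, for a suitable $s$, the map $G=s^\dagger\theta p$ satisfies $G\leq\id$ and
$\mu^j\ll G(\nu^j)$ for all $j$.

Let $L$ be a finite set containing the atoms of all $s(q)$, and write
$G=\V(\iota)G'$. Since $\V(L)$ is FS, it has a finitely separated map $f$ such
that $g=\V(\iota)fG'$ satisfies $\mu^j\leq g(\nu^j)$ for all $j$. The map $g$ is
finitely separated, because $G\leq\id$. Maps of this form therefore pass all
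finite tests. By Lemma~\ref{lem:square}, the finitely supported kernels $g^2\eta$
form a directed family with supremum $\eta$.
\end{proof}

The kernels $\kappa_\varepsilon$ of Theorem~\ref{thm:ladder} are finitely
supported and contain a cofinal sequence. So $\V(T_w)\in\omega\FVA$ whenever
$\sum_n1/w_n=\infty$.

\subsection{Formal balls and the approximation property}

Let $X$ be a compact metric space of diameter at most $1$, with base point $o$.
Let $B(X)$ be the set $X\times[0,\infty)$ of formal balls with a least element
$\bot$ adjoined, where
\[
 (x,r)\leq(y,s)\iff d(x,y)\leq r-s .
\]
It is a countably based domain, and the supremum of a directed family of balls is
obtained from the limit of the centres and the infimum of the radii~\cite{EH}.

It is also FS, by Lawson's argument~\cite{Lawson}. For $t>0$, send $(x,r)$ to
$(x,r+t)$ if $r<1/t$, and send all other elements to $\bot$. These maps increase
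to the identity as $t$ decreases to $0$. A separator consists of $\bot$ and the
balls $(z,s)$ with $z$ in a finite $t/4$-net and $s\leq t+1/t$ a multiple of
$t/2$.

Let $\mathrm{Lip}_0(X)$ be the Banach space of Lipschitz functions vanishing at
$o$, and let $\mathrm{ev}_x$ be evaluation at $x$. The \emph{Lipschitz-free
space} $\mathcal F(X)$ is the closed span of the $\mathrm{ev}_x$ in
$\mathrm{Lip}_0(X)^*$. Every $C$-Lipschitz map from $X$ to a Banach space that
vanishes at $o$ extends to an operator of norm at most $C$ on $\mathcal
F(X)$~\cite{GK}. Godefroy and Ozawa proved that, for some compact metric space
$X$, the space $\mathcal F(X)$ fails the approximation property
\cite[Corollary~5]{GO}. Rescaling the metric does not affect this.

\begin{theorem}\label{thm:AP}
If $\V(B(X))\in\FVA$, then $\mathcal F(X)$ has the bounded approximation
property. Consequently there is a pointed countably based FS-domain whose
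subprobabilistic powerdomain is not in $\FVA$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:FVA}, $\eta$ is a directed supremum of kernels $\kappa_i$
supported by finite sets $L_i$. For $\phi\in\mathrm{Lip}_0(X)$ of norm at most
$1$, define $\widehat\phi:B(X)\to[0,4]$ by
\[
 \widehat\phi(x,r)=\phi(x)+3-r\quad(r<2),
 \qquad\widehat\phi=0\quad\text{elsewhere}.
\]
This function is Scott-continuous. Put
\[
 G_i\phi(x,r)=\int\widehat\phi\,d\kappa_i(x,r),\qquad
 S_i\phi(x)=\int_0^1G_i\phi(x,r)\,dr .
\]
The functions $G_i\phi$ are monotone on $B(X)$, take values in $[0,4]$, and
increase to $\widehat\phi$. In particular $S_i\phi(x)\leq\phi(x)+\frac52$. For
$h=d(x,y)$ we have $(x,r+h)\leq(y,r)$, and therefore
\[
 S_i\phi(y)\geq\int_h^{1+h}G_i\phi(x,r)\,dr\geq S_i\phi(x)-4h .
\]
So $S_i\phi$ is $4$-Lipschitz.

Define a map from $X$ into a finite-dimensional subspace of $\mathcal F(X)$ by
\[
 v_i(x)=\sum_{(z,s)\in L_i,\ s<2}
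   \Bigl(\int_0^1\kappa_i(x,r)(\{(z,s)\})\,dr\Bigr)\mathrm{ev}_z .
\]
Each integrand is a difference of two bounded monotone functions of $r$. Writing
$\mathbf 0$ for the zero function, we have
\[
 \langle v_i(x),\phi\rangle=S_i\phi(x)-S_i\mathbf 0(x)
   =\tfrac12\bigl(S_i\phi(x)-S_i(-\phi)(x)\bigr).
\]
The second expression shows that $v_i$ is $4$-Lipschitz. The first, on taking the
supremum over $\phi$, shows that
\[
 \|v_i(x)-\mathrm{ev}_x\|\leq\tfrac52-S_i\mathbf 0(x).
\]
Since $G_i\mathbf 0(x,r)$ is nonincreasing in $r$, for every $N\geq1$
\[
 \sup_iS_i\mathbf 0(x)\geq\sup_i\frac1N\sum_{j=1}^NG_i\mathbf 0(x,j/N)
 =\frac52-\frac1{2N}.
\]
Hence $v_i(x)\to\mathrm{ev}_x$ for every $x$. The maps $v_i-v_i(o)$ extend to
finite-rank operators on $\mathcal F(X)$ of norm at most $4$. These converge to
the identity on a dense subspace, and hence uniformly on compact sets. For the
last assertion, take $X$ from the theorem of Godefroy and Ozawa.
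\end{proof}

\section{Conclusion and open questions}

The FS property of a probabilistic powerdomain is equivalent to continuity of one
function space, $[D\to\V(D)]$. The dcpos with this property form the largest
category of domains with Kleisli function spaces. This category strictly contains
the FS-domains and omits some Lawson-compact algebraic domains. Finite-valuation
approximability of $\V(D)$ is a stronger requirement, which even FS-domains can
fail.

Our criteria for general $D$ involve valuations. We do not have a purely
order-theoretic test, and Theorem~\ref{thm:ladder} indicates that such a test
would have to be quantitative. One concrete question is whether every
Lawson-compact domain of finite width belongs to $\SFS$. Another is whether the
first implication of Theorem~\ref{thm:AP} has a converse.

\appendix
\section{The extended probabilistic powerdomain}\label{app:extended}

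For $D\in\omega\FVA$, the FS property of $\Vext(D)$ follows from
\cite[Appendix~B]{CKL}. We prove it for all $D\in\SFS$ by truncating large
valuations. For $R>0$, let $\V_{\leq R}(D)$ be the dcpo of valuations of mass at
most $R$. It is isomorphic to $\V(D)$ by scaling.

\begin{theorem}\label{thm:extended}
If $D\in\SFS$, then $\Vext(D)$ is an FS-domain.
\end{theorem}

\begin{proof}
Fix a finitely separated kernel $\kappa$, with the notation of
Section~\ref{sec:sufficient}. For $s>0$ and $\nu\in\Vext(D)$ put
\[
 \Lambda=\{p\in P:u_p(\nu)>s\},\qquad O=t^{-1}(P\setminus\Lambda),\qquad
 T_s(\nu)=k^\dagger(\nu|_O)+s\sum_{p\in\Lambda}\alpha_p ,
\]
where $\nu|_O(U)=\nu(U\cap O)$. The set $\Lambda$ is a lower set, so
$O=\bigcup_{p\notin\Lambda}O_p$ is open. The mass of $T_s(\nu)$ is at most $ns$.

Let $\nu\leq\nu'$, with associated sets $\Lambda\subseteq\Lambda'$ and
$O\supseteq O'$. The finite valuation $\nu|_O$ is the sum of $\nu|_{O'}$ and of
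its restrictions to the sets $t^{-1}(p)$, $p\in\Lambda'\setminus\Lambda$. Each of
these restrictions has mass at most $s$. By~\eqref{eq:bounds},
\[
 k^\dagger(\nu|_O)\leq k^\dagger(\nu'|_{O'})
   +s\sum_{p\in\Lambda'\setminus\Lambda}\alpha_p .
\]
So $T_s$ is monotone. Along a directed family, $\Lambda$ eventually equals its
value at the supremum. Hence $T_s$ is Scott-continuous.

For an integer $N\geq2$ put $R=nN^N$ and
\[
 T=\frac1{N+2n}\sum_{j=1}^NT_{N^j}:\Vext(D)\longrightarrow\V_{\leq R}(D).
\]
We have $k^\dagger(\nu|_O)\leq\nu$, since $k\leq\eta$. For each $p$, the powers
$N^j$ that are smaller than $u_p(\nu)$ add up to at most $2u_p(\nu)$. The last
inequality in~\eqref{eq:bounds} now gives $\sum_jT_{N^j}(\nu)\leq N\nu+2n\nu$, so
$T(\nu)\leq\nu$. If $\nu(D)\leq N$, then
$T(\nu)=\frac N{N+2n}k^\dagger\nu$.

Consider finitely many $\mu^j\ll\nu^j$ in the domain $\Vext(D)$. By (V2) and
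interpolation, we may assume that each $\nu^j$ has finite mass. As in
Theorem~\ref{thm:sufficient}, choose $\kappa$ and $c<1$ with $\mu^j\ll
c\,k^\dagger\nu^j$ for all $j$. For large $N$ we then have $\mu^j\ll T(\nu^j)$.
Since $\V_{\leq R}(D)$ is FS, it has a finitely separated map $f$ with
$\mu^j\leq fT(\nu^j)$ for all $j$. A separator for $f$ is also a separator for
$fT$ on $\Vext(D)$, because $T\leq\id$. Lemma~\ref{lem:square} finishes the
proof.
\end{proof}

\end{document}
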